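\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\textbf{Sharp bounds for capacitary potentials and Green functions of higher order in arbitrary domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maz'ya proved that $m$-harmonic capacitary potentials in $\R^n$ are smaller than $2$ when $n=2m+1$, $n=2m+2$ or $(m,n)=(2,7)$, and asked whether the constant $2$ is optimal. We show that it is optimal in none of these cases. For the bilaplacian the best constant is $n/4$. For $n=2m+1$ the best constant independent of $m$ is $\sqrt2$. We also determine, in dimensions $3$ to $7$, exactly how negative the Green function of a clamped plate of arbitrary shape can be, in terms of the distance between the two points. The main step is to choose a sphere on which the solution has mean zero and to use a weight built from the plate hinged along that sphere.
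\end{abstract}

\tableofcontents

\section{Introduction}

In the papers \cite{M79,M99}, Maz'ya found a substitute for the maximum principle for $(-\Delta)^m$ in arbitrary open subsets of $\R^n$, when
\begin{equation}\label{eq:range}
m=2,\quad n=5,6,7,\qquad\text{or}\qquad m\ge3,\quad n=2m+1,\ 2m+2.
\end{equation}
It is the positivity of the operator with the fundamental solution as a weight. It yields pointwise estimates of Green functions and the Wiener test; see \cite{M02}.

The simplest form of this principle concerns capacitary potentials. For $n>2m$, let $\dot H^m$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|\nabla^m u\|_{L^2}$. The capacitary potential $U_K$ of a compact set $K$ is the element of least norm in the closure of $\{u\in\dot H^m: u=1\text{ near }K\}$. If $m=1$, then $0\le U_K\le1$. In the range \eqref{eq:range}, Maz'ya \cite{M02} proved that for every $K$ of positive capacity
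\begin{equation}\label{eq:mazya}
0<U_K<2\qquad\text{in }\R^n\setminus K.
\end{equation}
Problem 34 of his list \cite{M18} asks whether \eqref{eq:mazya} holds in higher dimensions, and whether the constant $2$ is optimal.

Recently Li \cite{Li} disproved \eqref{eq:mazya} for $m=2$, $n\ge9$ and for $m\ge3$, $n\ge2m+3$. He placed many small balls on the unit sphere and showed that the value of their potential at the center tends to
\begin{equation}\label{eq:Lambda}
\Lambda(m,n)=\Big(\frac1\omega\int_{\Sp}|e-\theta|^{2m-n}\,\ud\theta\Big)^{-1}
=\frac{\sqrt\pi\,\Gamma(\frac n2+m-1)}{4^{m-1}\,\Gamma(\frac n2)\,\Gamma(m-\frac12)},
\end{equation}
where $\omega=|\Sp|$ and $|e|=1$. He also noted that $\Lambda(m,2m+2)=2-\frac1m$, so that no constant smaller than $2$ serves for all pairs \eqref{eq:range} at once. This leaves the question of optimality open for each given operator and dimension.

We answer that question here. Put
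\[
M(m,n)=\sup\{U_K(x):\ K\subset\R^n\text{ compact},\ x\notin K\}.
\]

\begin{thm}\label{thm:main}
We have $M(m,n)<2$ for every pair in \eqref{eq:range}. More precisely:
\begin{itemize}
\item[(i)] $M(2,n)=\dfrac n4$ for $n=5,6,7$.
\item[(ii)] For $m\ge2$,
\[
\sqrt2\,\frac{\Gamma(m-\frac14)\Gamma(m+\frac14)}{\Gamma(m-\frac12)\Gamma(m+\frac12)}\le M(m,2m+1)\le\sqrt2 .
\]
In particular, $M(m,2m+1)\to\sqrt2$ as $m\to\infty$.
\item[(iii)] For $m\ge2$, $\ 2-\dfrac1m\le M(m,2m+2)<2$.
\end{itemize}
\end{thm}

In each case the lower bound is Li's number \eqref{eq:Lambda}. The upper bounds are the new part.

The question is tied to an older one. Let $G_\Omega$ be the Green function of $\Delta^2$ in $H^2_0(\Omega)$, that is, of the clamped plate. It is positive in a ball by Boggio \cite{Bo}, but changes sign in other domains, as Duffin \cite{Du} and Garabedian \cite{Ga} discovered; see Gazzola--Grunau--Sweers \cite{GGS} for the history. For smooth $\Omega$, Grunau--Robert \cite{GR} and Grunau--Robert--Sweers \cite{GRS} bounded the negative part of $G_\Omega$, with constants depending on $\Omega$. For arbitrary $\Omega$, there are gradient estimates of Mayboroda--Maz'ya \cite{MM} if $n=3$, and logarithmic estimates \cite{M99} if $n=4$. If $n=5,6,7$, the Kelvin transform turns \eqref{eq:mazya} into $|G_\Omega(x,y)|\le\Phi(x-y)$, where $\Phi$ is the fundamental solution. We find the optimal lower bound in all these dimensions.

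\begin{thm}\label{thm:green}
Let $3\le n\le7$. For every bounded open set $\Omega\subset\R^n$ and all distinct $x,y\in\Omega$,
\begin{equation}\label{eq:green}
G_\Omega(x,y)\ge-\frac{|x-y|^{4-n}}{8(n-2)\,\omega}.
\end{equation}
The constant is best possible, even among smooth connected domains.
\end{thm}

\begin{rem}
The right side of \eqref{eq:green} is $-|x-y|/(32\pi)$ for $n=3$, the constant $-1/(32\pi^2)$ for $n=4$, and $-\frac{n-4}4\Phi(x-y)$ for $n=5,6,7$. For $n\ge9$, no such inequality holds with any constant \cite{Li}.
\end{rem}

\begin{rem}
We do not determine the exact value of $M(m,n)$ for $m\ge3$. We conjecture that it is $\Lambda(m,n)$ throughout \eqref{eq:range}. Our argument also does not cover the bilaplacian in dimension $8$, where the function in Lemma \ref{lem:D} takes negative values.
\end{rem}

Let us describe the proof. The function $w=1-U_K$ satisfies $w\,\Delta^m w=0$ in a weak sense. Maz'ya integrates this identity against the fundamental solution and obtains $w(0)^2\le1$. Since that weight is homogeneous, it does not see where $w$ changes sign. If $w(0)<0$, however, the spherical mean of $w$ vanishes at some radius, and the weight can be adapted to this radius. For $m=2$ we take the ratio of the two Green functions, with poles at $0$ and at $\infty$, of the plate hinged along the corresponding sphere. The weighted form is nonnegative on all nonradial modes, and on the radial mode the vanishing of the mean gives the exact constant. For $n=2m+1$ we use a weight suggested by the limit $m\to\infty$, and the inequalities become statements on positive definite kernels. Nonhomogeneous weights in logarithmic coordinates were used earlier, for regularity questions, by Mayboroda--Maz'ya \cite{MM}.

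Section \ref{sec:pre} collects the basic identities, and Section \ref{sec:ode} proves two one-dimensional inequalities. The upper bounds are obtained in Section \ref{sec:mean}. In Section \ref{sec:proof} we prove sharpness and complete the proofs of the theorems. Section \ref{sec:appl} gives an application.

\medskip
\noindent\textbf{Notations:}

\smallskip
\begin{tabular}{ll}
$B_r(x)$ & the open ball of radius $r$ about $x$, and $B_r=B_r(0)$\\
$x^*$ & the inverse point $x/|x|^2$\\
$(t,\theta)$ & the logarithmic coordinates $t=\log|x|$, $\theta=x/|x|$\\
$\al,\ \ga$ & $\al=\frac{n-4}2$ and $\ga=\al+1=\frac{n-2}2$\\
$\frac{\sinh\al t}{\al}$ & to be read as $t$ if $\al=0$
\end{tabular}

\medskip
All functions are real valued.

\section{Preliminary}\label{sec:pre}

\subsection{Clamped functions and the Kelvin transform}

Let $K\subset\R^n$ be compact. We say that $w\in H^m_{loc}(\R^n)$ is \emph{clamped on $K$} if $\Delta^mw=0$ outside $K$ and $\phi w\in H^m_0(\R^n\setminus K)$ for all $\phi\in C_0^\infty(\R^n)$. Then $\phi w$ is an admissible test function, so
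\begin{equation}\label{eq:basic}
\int_{\R^n}\nabla^m(\phi w)\cdot\nabla^mw\,\ud x=0 .
\end{equation}
By mollification, \eqref{eq:basic} holds for all compactly supported $\phi\in C^{m-1,1}$. The function $1-U_K$ is clamped on $K$.

Now let $m=2$ and $n\ge3$. Set $E=\frac1{n-4}$ if $n\neq4$, and $E=\log|x|$ if $n=4$. The fundamental solution of $\Delta^2$ is
\[
\Phi(x)=\frac{|x|^{4-n}E(x^*)}{2(n-2)\omega}.
\]
We will consider the following behavior at infinity:
\begin{equation}\label{eq:infty}
w(x)=E(x)+|x|^{4-n}h(x^*)\quad\text{for large }|x|,\qquad h\text{ biharmonic near }0 .
\end{equation}
For $n\ge5$, the function $(1-U_K)/(n-4)$ satisfies \eqref{eq:infty}, because $U_K=\Phi*\Delta^2U_K$.

Condition \eqref{eq:infty} is preserved when $w(x)$ is replaced by $w(rx)$ or by $w(x+a)$. For translations this follows from
\[
|x+a|^2=|x|^2\,j(x^*),\qquad (x+a)^*=\frac{x^*+|x^*|^2a}{j(x^*)},\qquad j(\xi)=1+2a\cdot\xi+|a|^2|\xi|^2 .
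\]

For a bounded open set $\Omega$ and $y\in\Omega$, the function $G_\Omega(\cdot,y)$ is defined by two conditions: $\Delta^2G_\Omega(\cdot,y)=\delta_y$ in $\Omega$, and $G_\Omega(\cdot,y)-\zeta\,\Phi(\cdot-y)\in H^2_0(\Omega)$, where $\zeta\in C^\infty_0(\Omega)$ equals $1$ near $y$. We extend it by zero.

\begin{lem}\label{lem:kelvin}
Let $x_0,y_0\in\Omega$ be distinct. There is a function $w$, clamped on a compact set not containing $0$, which satisfies \eqref{eq:infty}, is positive near infinity, and has
\[
w(0)=2(n-2)\omega\,|x_0-y_0|^{n-4}\,G_\Omega(x_0,y_0).
\]
\end{lem}

\begin{proof}
Assume $y_0=0$ and put $\tilde w(x)=2(n-2)\omega\,|x|^{4-n}G_\Omega(x^*,0)$. This function vanishes near $0$. The Kelvin transform preserves biharmonic functions, so $\tilde w$ is clamped on $\{0\}\cup(\R^n\setminus\Omega)^*$. It satisfies \eqref{eq:infty} because $G_\Omega(\cdot,0)-\Phi$ is biharmonic near $0$. For $n\ge4$, positivity near infinity is clear from \eqref{eq:infty}. For $n=3$ it follows from $G_\Omega(0,0)=\int|\Delta G_\Omega(\cdot,0)|^2>0$. Take $w(x)=\tilde w(x+x_0^*)$.
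\end{proof}

\subsection{The bilaplacian in logarithmic coordinates}

For $a\in\R$, let $\sigma_a=a^2+(a+2)^2$, $\pi_a=a^2(a+2)^2$, and
\[
P_a=(a^2-\pa_t^2)\big((a+2)^2-\pa_t^2\big)=\pa_t^4-\sigma_a\pa_t^2+\pi_a .
\]
If $\Theta$ is a spherical harmonic of degree $l$, then
\[
\Delta^2\big(e^{-\al t}u(t)\Theta(\theta)\big)=e^{-(\al+4)t}\,(P_{\al+l}u)(t)\,\Theta(\theta).
\]
For functions of $t$, define
\begin{align*}
e_a(f,g)&=f''g''+\sigma_af'g'+\pi_afg, & \mathcal E_a(f,g)&=\int_\R e_a(f,g)\,\ud t,\\
J_a(f,g)&=f'g''-fg'''+\sigma_afg', & D_a(f,g)&=\sigma_afg+2f'g'-2f''g-2fg'' .
\end{align*}
Let $\{\Theta_k\}$ be an orthonormal basis of spherical harmonics, of degrees $l_k$. Suppose that $v=e^{-\al t}\sum v_k\Theta_k$ and $w=e^{-\al t}\sum u_k\Theta_k$ belong to $H^2_{loc}(\R^n\setminus\{0\})$, and that $v$ has compact support in $\R^n\setminus\{0\}$. Then
\begin{equation}\label{eq:modes}
\int_{\R^n}\nabla^2v\cdot\nabla^2w\,\ud x=\sum_k\mathcal E_{\al+l_k}(v_k,u_k).
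\end{equation}
Differentiation gives
\begin{equation}\label{eq:J}
J_a(f,g)'=e_a(f,g)-fP_ag .
\end{equation}

The next identity is a bilinear form of the classical ground state substitution.

\begin{lem}\label{lem:ground}
For smooth $f,g,\eta$,
\[
e_a(f\eta,g\eta)=fg\,(\eta'')^2+D_a(f,g)\,(\eta')^2+\tfrac12(fP_ag+gP_af)\,\eta^2+\Psi',
\]
where
\[
\Psi=(fg)'(\eta')^2+(f''g+fg'')\,\eta\eta'+\tfrac12\big(J_a(f,g)+J_a(g,f)\big)\eta^2 .
\]
\end{lem}

\begin{proof}
Write $F=f''g+fg''$. By the product rule,
\begin{align*}
e_a(f\eta,g\eta)={}&fg(\eta'')^2+2(fg)'\eta'\eta''+F\eta\eta''+(4f'g'+\sigma_afg)(\eta')^2\\
&+(2f'g'+\sigma_afg)'\,\eta\eta'+e_a(f,g)\,\eta^2 .
\end{align*}
Substitute
\[
2(fg)'\eta'\eta''=\big((fg)'(\eta')^2\big)'-(F+2f'g')(\eta')^2,\qquad
F\eta\eta''=(F\eta\eta')'-F(\eta')^2-F'\eta\eta' .
\]
The coefficient of $(\eta')^2$ becomes $D_a(f,g)$, and that of $\eta\eta'$ becomes $J_a(f,g)+J_a(g,f)$. It remains to write $\eta\eta'=\frac12(\eta^2)'$ and to use \eqref{eq:J}.
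\end{proof}

\section{Weighted inequalities on the line}\label{sec:ode}

In this section $3\le n\le7$.

\subsection{The hinged sphere and its weight}

For $t\ge0$, let
\[
Y(t)=\tfrac14\big(e^{-\al t}-e^{-(\al+2)t}\big)=\tfrac12e^{-\ga t}\sinh t,\qquad
Z(t)=\frac{\sinh\al t}{\al}-Y(t).
\]
Both functions are annihilated by $P_\al$, and
\begin{equation}\label{eq:YZ}
Y(0)=Z(0)=0,\qquad Y'(0)=Z'(0)=\tfrac12,\qquad Z''(0)=-Y''(0)=\ga .
\end{equation}
Hence the function
\begin{equation}\label{eq:model}
w_\star(x)=\begin{cases}
-e^{-\al t}\,Y(-t)=\frac14(|x|^2-1), & |x|\le1,\\
e^{-\al t}Z(t), & |x|\ge1,
\end{cases}
\end{equation}
is of class $C^2$, vanishes on the unit sphere, is biharmonic elsewhere, and satisfies \eqref{eq:infty}. It describes a plate hinged along the unit sphere.

Our weight is
\begin{equation}\label{eq:rho}
\rho(t)=\frac{Y(t)}{Z(t)},\qquad \rho(-t)=\frac{Z(t)}{Y(t)}\qquad(t>0),\qquad \rho(0)=1 .
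\end{equation}
To study it, put
\[
S=\frac{\sinh\al t}{\al\sinh t},\qquad T=\ga^2S-S'',\qquad p=e^{-\ga t},\qquad q=2S-p .
\]
Then $S$ is smooth, even and positive, $S(0)=1$, and $Z/Y=q/p$.

\begin{lem}\label{lem:S}
There are constants $c_1,c_2>0$ with $\ga^2c_1\le4c_2$ such that, for $t\ge0$,
\begin{gather}
S'\ge-\ga S,\qquad \ga S'+S''\le\ga S,\label{eq:S1}\\
0\le T\le c_1S,\qquad 4(\ga+1)T+\ga T'-T''\ge c_2T .\label{eq:S2}
\end{gather}
\end{lem}

\begin{proof}
Let $s=\sech(t/2)$. Then
\[
(s^k)'=-\tfrac k2\tanh(t/2)\,s^k,\qquad (s^k)''=\tfrac{k^2}4s^k-\tfrac{k(k+1)}4s^{k+2}.
\]
The functions and the constants are as follows, with $*$ denoting convolution on $\R$:
\[
\begin{array}{c|c|c|c|c|c}
n&\ga&S&T&c_1&c_2\\\hline
3&1/2&s&s^3/2&1/2&3\\
4&1&t/\sinh t=\frac12\sech*\sech&\sech*\sech^3&2&6\\
5&3/2&s&2s+s^3/2&5/2&5\\
6&2&1&4&4&12\\
7&5/2&4/(3s)-s/3&6S-s^3/6&6&13
\end{array}
\]
The inequalities $0\le T\le c_1S$ and $\ga^2c_1\le4c_2$ can be read from the table. The case $n=6$ needs nothing more.

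If $n=3$ or $5$, then $-\frac12S\le S'\le0$, $S''\le\frac14S$, $T'\ge-\frac32T$ and $T''\le\frac94T$.

If $n=4$, then $S'\le0$. Since $|\sech'|\le\sech$ and $\sech''\le\sech$, we also have $|S'|\le S$, $S''\le S$, $|T'|\le T$ and $T''\le T$.

If $n=7$, then $S\ge1/s\ge1$. Hence
\[
0\le S'\le\frac12\Big(\frac4{3s}+\frac s3\Big)\le\frac56S,\qquad S''=\frac S4+\frac{s^3}6\le\frac5{12}S .
\]
Also $T'\ge0$. Since $(s^3)''\ge-\frac34$, we get $T''\le\frac52S+\frac18\le T$.

In each case \eqref{eq:S1} and \eqref{eq:S2} follow by substitution.
\end{proof}

\begin{lem}\label{lem:rho}
We have $q\ge S$ on $[0,\infty)$. The weight $\rho$ is positive, of class $C^1$, and smooth on each closed half-line. It satisfies
\[
|\rho'|\le2\ga\rho,\qquad|\rho''|\le C\rho,\qquad \rho(t)=o(e^{2\ga|t|})\quad\text{as }|t|\to\infty .
\]
\end{lem}

\begin{proof}
By \eqref{eq:S1}, $q'+\ga q=2(S'+\ga S)\ge0$. So $q/p$ is nondecreasing, and $q\ge p$. This gives $S\ge p$ and $q\ge S$.

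Next, $\ga q-q'$ vanishes at $0$, and $\big(e^{\ga t}(\ga q-q')\big)'=2e^{\ga t}T\ge0$. Thus $|q'|\le\ga q$, which gives $|\rho'|\le2\ga\rho$. The bound for $\rho''$ follows from $q''=\ga^2q-2T$ and $0\le T\le c_1q$. The function $\log\rho$ is odd and smooth on $[0,\infty)$, hence $C^1$. Finally, $q/p\le2e^{\ga t}S$ and $S=o(e^{\ga t})$.
\end{proof}

\subsection{The nonradial modes}

\begin{prop}\label{prop:nonradial}
If $a\ge\ga$, then $\mathcal E_a(\rho u,u)\ge0$ for every $u\in H^2(\R)$ with compact support.
\end{prop}

\begin{proof}
We may assume that $u$ is smooth. Since $|\rho'|\le2\ga\rho$, we have $(\rho u)'u'\ge-\ga^2\rho u^2$. Therefore
\begin{align*}
\mathcal E_a(\rho u,u)-\mathcal E_\ga(\rho u,u)
&\ge\big(\pi_a-\pi_\ga-\ga^2(\sigma_a-\sigma_\ga)\big)\int\rho u^2\\
&=(a^2-\ga^2)\big((a+2)^2-\ga^2\big)\int\rho u^2\ge0 .
\end{align*}
So it is enough to treat $a=\ga$.

For $t\ge0$, put $\eta_+(t)=u(t)/q(t)$ and $\eta_-(t)=u(-t)/p(t)$. As $e_\ga$ is symmetric,
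\[
\mathcal E_\ga(\rho u,u)=\sum_\pm\int_0^\infty e_\ga(q\eta_\pm,p\eta_\pm)\,\ud t .
\]
We apply Lemma \ref{lem:ground} with $f=q$ and $g=p$. At $t=0$,
\[
(p,p',p'',p''')=(1,-\ga,\ga^2,-\ga^3),\qquad(q,q',q'',q''')=(1,\ga,2S''(0)-\ga^2,\ga^3).
\]
Hence $(pq)'(0)=0$ and $\big(J_\ga(q,p)+J_\ga(p,q)\big)(0)=2\ga T(0)$. Moreover $\eta_+(0)=\eta_-(0)$ and $\eta_+'(0)=-\eta_-'(0)$, so the two boundary terms containing $\eta\eta'$ cancel. The boundary term that remains on each side is
\[
-\ga T(0)\,\eta_\pm(0)^2=\int_0^\infty\big(\ga pT\eta_\pm^2\big)'\,\ud t .
\]

For the interior terms we have $P_\ga p=0$ and $\frac12P_\ga q=(\ga+2)^2T-T''$. By \eqref{eq:S1} and $q\ge S$,
\[
D_\ga(q,p)=4p\big((\ga+1)q-\ga S'-S''\big)\ge4pS .
\]
Dropping the term $pq\,(\eta_\pm'')^2$, we arrive at
\[
\mathcal E_\ga(\rho u,u)\ge\sum_\pm\int_0^\infty p\Big[4S(\eta_\pm')^2+2\ga T\eta_\pm\eta_\pm'+\big(4(\ga+1)T+\ga T'-T''\big)\eta_\pm^2\Big]\ud t .
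\]
By \eqref{eq:S2}, the last coefficient is at least $c_2T$, and $\ga^2T^2\le4S\cdot c_2T$. So the integrand is nonnegative.
\end{proof}

\subsection{The radial mode}

\begin{lem}\label{lem:D}
The function $D=D_\al(Y,Z)$ is positive on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $r=e^{-t}\in(0,1]$. We have $D_\al(e^{\lambda t},e^{\mu t})=(\sigma_\al+2\lambda\mu-2\lambda^2-2\mu^2)e^{(\lambda+\mu)t}$. For $\al\ne0$ this gives
\[
8\al D=(\al+2)^2-5\al^2+4\ga^2r^2-2\ga\,r^{2\al}\big(\al+2+2r^2-\al r^4\big),
\]
and the case $\al=0$ follows by taking the limit. Explicitly,
\begin{align*}
n=3:&\quad 8D=3/r-2+4r-2r^2+r^3,\\
n=4:&\quad 8D=8t(1+r^2)-2+4r^2+2r^4,\qquad\text{where }2t\ge1-r^2,\\
n=5:&\quad 8D=10-15r+18r^2-12r^3+3r^5\ \ge\ 10-15r+6r^2,\\
n=6:&\quad 8D=4+4r^2(1-r^2)^2,\\
n=7:&\quad 24D=2+50r^2-35r^3-20r^5+15r^7\ \ge\ 2+5r^3(3-4r^2+3r^4).
\end{align*}
All five expressions are positive.
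\end{proof}

\begin{prop}\label{prop:radial}
Let $u\in H^2_{loc}(\R)$ with $u(0)=0$. Suppose that for some $N>0$ and constants $b,b_1,b_2,b_3$,
\[
u(t)=\begin{cases}
b\,e^{\al t}+b_1e^{(\al+2)t}, & t\le-N,\\[1mm]
\dfrac{\sinh\al t}\al+b_2e^{-\al t}+b_3e^{-(\al+2)t}, & t\ge N.
\end{cases}
\]
Then, for every $\zeta\in C_0^\infty(\R)$ equal to $1$ on $[-N-1,N+1]$,
\[
\mathcal E_\al(\zeta\rho u,u)\ge8\ga\Big(b^2-\frac1{16}\Big).
\]
\end{prop}

\begin{proof}
By approximation in $H^2$ on $[-N-\frac12,N+\frac12]$, we may assume that $u$ is smooth and still vanishes at $0$. We omit the index $\al$. Let $I_+$ and $I_-$ be the parts of the integral over the two half-lines. For $t\ge0$, set
\[
(f,g,v)=(Y,Z,u(t))\ \text{ for }I_+,\qquad (f,g,v)=(Z,Y,u(-t))\ \text{ for }I_- .
\]
Then $\eta=v/g$ is smooth on $[0,\infty)$, because $v(0)=0$, and $I_\pm=\int_0^\infty e(\zeta(\pm t)f\eta,g\eta)\,\ud t$. Since $Pv=0$ for $t>N+\frac12$, \eqref{eq:J} shows that for all large $\tau$
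\[
I_\pm=\int_0^\tau e(f\eta,g\eta)\,\ud t-J(f\eta,g\eta)(\tau).
\]
Apply Lemma \ref{lem:ground}. We have $Pf=Pg=0$, $fg\ge0$ and $D>0$. Also $\Psi(0)=0$ by \eqref{eq:YZ}. Hence
\begin{equation}\label{eq:I}
I_\pm\ge\Psi(\tau)-J(f\eta,g\eta)(\tau).
\end{equation}

We now let $\tau\to\infty$. The function $\eta$ has a finite limit $\kappa$. Write $\eta=\kappa+\delta$. For $I_-$ we have $\kappa=4b$ and $\delta=O(e^{-2t})$. For $I_+$, $\delta$ is $O(e^{-t})$, $O(1/t)$ or $O(e^{-2\al t})$ according as $n=3$, $n=4$ or $n\ge5$. The derivatives of $\delta$ obey the same bounds. In these three cases the products $f^{(i)}g^{(j)}$ are $O(e^t)$, $O(t)$ and $O(1)$. So the terms of \eqref{eq:I} that are quadratic in $\delta$ tend to zero.

Let $[f,g]=J(f,g)-J(g,f)$. Since
\[
(f''g+fg'')\delta'+\big(J(f,g)+J(g,f)\big)\delta=J(f\delta,g)+J(g\delta,f),
\]
the remaining terms of \eqref{eq:I} add up to
\begin{equation}\label{eq:limit}
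\tfrac12\kappa^2[g,f]+\kappa[g\delta,f]=\kappa[v,f]-\tfrac12\kappa^2[g,f].
\end{equation}
By \eqref{eq:J}, the bracket of two functions annihilated by $P$ is constant. Evaluating at $t=0$ gives $[Y,Z]=\ga$. Using antisymmetry and letting $t\to\infty$ gives
\[
[e^{-\al t},Y]=[e^{-(\al+2)t},Y]=[e^{-(\al+2)t},Z]=0 .
\]
For $I_+$, therefore, $[v,f]=[g,f]=-\ga$ for large $t$, and \eqref{eq:limit} equals $\ga(\frac12\kappa^2-\kappa)\ge-\frac\ga2$. For $I_-$ we have $[v,f]=4b\ga$ and $[g,f]=\ga$, and \eqref{eq:limit} equals $8\ga b^2$. The sum is the asserted bound.
\end{proof}

\section{Clamped functions with a vanishing mean}\label{sec:mean}

We prove three estimates at the origin. The first is for the bilaplacian.

\begin{prop}\label{prop:biharmonic}
Let $m=2$ and $3\le n\le7$. Let $w$ be clamped on a compact set not containing $0$, and let $w$ satisfy \eqref{eq:infty}. If $w$ has mean zero on some sphere centered at $0$, then $|w(0)|\le\frac14$.
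\end{prop}

\begin{proof}
After a dilation, the sphere is the unit sphere. Write $e^{\al t}w=\bar u(t)+u^\perp(t,\theta)$, where $u^\perp$ has mean zero in $\theta$. A function $h$ biharmonic near $0$ has spherical means $h(0)+c|x|^2$. Applying this to $w$ and to the function $h$ in \eqref{eq:infty}, we see that $\bar u$ satisfies the hypotheses of Proposition \ref{prop:radial} with $b=w(0)$. By Taylor expansion, $u^\perp$ and its derivatives are $O(e^{-\ga|t|})$ as $|t|\to\infty$.

Let $\zeta_\tau(t)$ equal $1$ for $|t|\le\tau$ and $0$ for $|t|\ge\tau+1$, with derivatives bounded uniformly in $\tau$. Take $\phi=\zeta_\tau^2\rho$ in \eqref{eq:basic}. By \eqref{eq:modes},
\[
0=\omega\,\mathcal E_\al(\zeta_\tau^2\rho\bar u,\bar u)+\sum_{l_k\ge1}\mathcal E_{\al+l_k}(\zeta_\tau^2\rho u_k,u_k),
\]
where $u_k$ are the coefficients of $u^\perp$. Compare the last sum with
\[
\sum_{l_k\ge1}\mathcal E_{\al+l_k}(\rho\zeta_\tau u_k,\zeta_\tau u_k),
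\]
which is nonnegative by Proposition \ref{prop:nonradial}. By \eqref{eq:modes}, the difference is an integral over $\tau\le|t|\le\tau+1$, quadratic in $u^\perp$ and its first two derivatives. By Lemma \ref{lem:rho} it is $o(e^{2\ga\tau})\,O(e^{-2\ga\tau})$. Letting $\tau\to\infty$ and using Proposition \ref{prop:radial}, we get $w(0)^2\le\frac1{16}$.
\end{proof}

When $n=2m+1$, the fundamental solution is a multiple of $|x|^{-1}$, and we work with this kernel directly. Call a symmetric kernel \emph{positive} if all its finite principal submatrices are positive semidefinite. Sums, products and pointwise limits of positive kernels are positive. For $|z|\le1$, let
\[
d(z)=1-z+\sqrt{1-z}.
\]
For $|z|<1$ we have
\begin{equation}\label{eq:d}
\frac z{d(z)}=\frac1{\sqrt{1-z}}-1,\qquad\frac{d(z)}{1-z}=1+\frac1{\sqrt{1-z}} .
\end{equation}
The proof of the next lemma uses the Lorentzian description of complete Nevanlinna--Pick kernels; compare Agler--McCarthy \cite{AM}.

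\begin{lem}\label{lem:pick}
Let $\varrho(X)=d(X)/d(-X)$. The kernels
\[
\frac{\varrho(X)+\varrho(X')}{d(XX')}\qquad\text{and}\qquad\frac{\varrho(X)+\varrho(X')}{1-XX'}
\]
are positive on $(-1,1)$.
\end{lem}

\begin{proof}
We have $d(z)=2-\sum_{j\ge1}d_jz^j$ with $d_j>0$ and $\sum d_j=2$. Give $\R\oplus\ell^2$ the form $\langle\xi,\xi'\rangle=\xi_0\xi_0'-\sum_{j\ge1}\xi_j\xi_j'$. For $|X|\le1$, let
\[
\xi(X)=(\sqrt2,\sqrt{d_1}\,X,\sqrt{d_2}\,X^2,\dots),
\]
so that $\langle\xi(X),\xi(X')\rangle=d(XX')$. The vectors $\xi(1)$ and $\xi(-1)$ are null, and their product is $d(-1)>0$. Hence the form is negative definite on the orthogonal complement of their span. Projecting onto this complement shows that
\[
k(X,X')=\frac{d(X)d(-X')+d(-X)d(X')}{d(-1)}-d(XX')
\]
is a positive kernel. By \eqref{eq:d}, the Taylor coefficients of $1/d$ are positive. Therefore
\[
\frac{\varrho(X)+\varrho(X')}{d(XX')}=\frac{d(-1)}{d(-X)\,d(-X')}\Big(1+\frac{k(X,X')}{d(XX')}\Big)
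\]
is positive. Multiplying by $d(XX')/(1-XX')$, which is positive by \eqref{eq:d}, gives the second kernel.
\end{proof}

\begin{prop}\label{prop:odd}
If $n=2m+1$ and $0\notin K$, then $U_K(0)\le\sqrt2$.
\end{prop}

\begin{proof}
For $x\ne0$, put
\[
X=\frac{|x|^2-1}{|x|^2+1},\qquad h(x)=\sqrt{1-X}=\Big(\frac2{1+|x|^2}\Big)^{1/2},
\]
and regard $\varrho=\varrho(X)$ as a smooth function of $x$. Since $|x|^{-1}=h/\sqrt{1+X}$, \eqref{eq:d} gives $1-h=hX/d(X)$ and $h-|x|^{-1}=hX/d(-X)$. Thus
\begin{equation}\label{eq:ratio}
\varrho\,(1-h)=h-|x|^{-1}.
\end{equation}

\textbf{Claim:} For every $f\in C_0^\infty(\R^n\setminus\{0\})$,
\begin{equation}\label{eq:claim}
\iint\frac{\varrho(x)f(x)f(y)}{|x-y|}\,\ud x\,\ud y\ge\frac1{\sqrt2}\int\varrho hf\,\ud x\int hf\,\ud x .
\end{equation}

Let $X'$ correspond to $y$, and let
\[
Q=|x|^2+|y|^2=\frac{2(1-XX')}{h(x)^2h(y)^2}.
\]
For $0<\lambda<1$, the binomial series and \eqref{eq:d} give
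\[
(Q-2\lambda x\cdot y)^{-1/2}-\frac{h(x)h(y)}{\sqrt2}
=\frac{h(x)h(y)}{\sqrt2}\,\frac{XX'}{d(XX')}+\frac1Q\sum_{j\ge1}a_j\frac{(2\lambda x\cdot y)^j}{Q^{j-1/2}},
\]
with $a_j>0$. The kernel $Q^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty\tau^{\beta-1}e^{-\tau Q}\,\ud\tau$ is positive for $\beta>0$. By Lemma \ref{lem:pick}, each term on the right becomes a positive kernel after multiplication by $\varrho(x)+\varrho(y)$. Integrate against $f(x)f(y)$ and let $\lambda\to1$. Dominated convergence applies because $Q-2\lambda x\cdot y\ge\lambda|x-y|^2$. This proves the claim.

Write $U_K=\mu*|x|^{-1}$, where $\mu\in H^{-m}$ is a multiple of $\Delta^mU_K$ and is supported in $K$. We may assume that $U_K(0)>1$. The function
\[
V(r)=\big\langle\mu,(r^2+|\cdot|^2)^{-1/2}\big\rangle
\]
is continuous, equals $U_K(0)$ at $r=0$, and tends to $0$ at infinity. So it takes the value $1$. After a dilation of $K$ we may assume that $V(1)=1$, that is, $\langle\mu,h\rangle=\sqrt2$.

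Apply \eqref{eq:claim} to mollifications of $\mu$. They converge to $\mu$ in $H^{-m}$, and their potentials converge to $U_K$ in $H^m_{loc}$. Hence $\langle\mu,\varrho U_K\rangle\ge\langle\mu,\varrho h\rangle$. By \eqref{eq:basic}, $\langle\mu,\varrho U_K\rangle=\langle\mu,\varrho\rangle$. Together with \eqref{eq:ratio}, this yields
\[
0\le\langle\mu,\varrho(1-h)\rangle=\langle\mu,h\rangle-\langle\mu,|\cdot|^{-1}\rangle=\sqrt2-U_K(0).\qedhere
\]
\end{proof}

For $n=2m+2$ we combine Maz'ya's weighted identity with a truncated version of it.

\begin{prop}\label{prop:even}
Let $n=2m+2$. There is $\va_m>0$ such that $U_K(0)\le2-\va_m$ whenever $0\notin K$.
\end{prop}

\begin{proof}
Let $w=1-U_K$ and $b=1-U_K(0)$. We may assume that $b<0$. After a dilation, $w$ has mean zero on the unit sphere. We regard $w$ as a function on the cylinder $\R\times\Sp$, with normalized measure on $\Sp$. It tends to $b$ as $t\to-\infty$ and to $1$ as $t\to\infty$, and its derivatives decay exponentially. Let $\|v\|$ denote the $H^{m-1}$ norm of $\nabla v$ on the cylinder. Constants below depend only on $m$.

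The operator $L=|x|^{2m}(-\Delta)^m$ is a polynomial in $\pa_t$ and $\Delta_\theta$. On harmonics of degree $l$ it acts as
\begin{equation}\label{eq:L}
\big(l(l+2m)-2m\pa_t-\pa_t^2\big)\prod_{j=1}^{m-1}\big((l+2j)^2-\pa_t^2\big).
\end{equation}
So $L=-2c_0\pa_t+L'$, where $c_0>0$ and $L'$ is a combination of monomials $\pa_t^i\Delta_\theta^j$ with $2\le i+2j\le2m$. Integration by parts turns $\int uL'v$ into a bilinear form $\mathcal B$ with $|\mathcal B(u,v)|\le C\|u\|\,\|v\|$. The real part of the symbol of \eqref{eq:L} is
\[
\big(\tau^2+l(l+2m)\big)\prod_{j=1}^{m-1}\big(\tau^2+(l+2j)^2\big).
\]
Hence $\mathcal B(v,v)\ge c\|v\|^2$ for compactly supported $v$. Take $\zeta\in C_0^\infty(\R)$ equal to $1$ near $0$. Then $\|\zeta(t/R)w-w\|\to0$ as $R\to\infty$, so $\mathcal B(w,w)\ge c\|w\|^2$ as well.

With $\phi=|x|^{-2}\psi(t)$, identity \eqref{eq:basic} reads $\mathcal B(\psi w,w)+c_0\int\psi'w^2=0$. Choose $\psi=\chi(t)\zeta(t/R)$, where $\chi$ is smooth and $\chi'$ has compact support, and let $R\to\infty$. This gives
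\[
\mathcal B(\chi w,w)+c_0\Big(\int\chi'w^2+\chi(-\infty)\,b^2-\chi(+\infty)\Big)=0 .
\]
The choice $\chi\equiv1$ shows that $\|w\|^2\le C(1-b^2)$. Next take $\chi=1$ for $t\le0$ and $\chi=0$ for $t\ge1$. Since $w$ has mean zero on $\{t=0\}$, Poincar\'e's inequality gives $\int_{0<t<1}w^2\le C\|w\|^2$. Hence $\|\chi w\|\le C\|w\|$, and $b^2\le C\|w\|^2$. Altogether $b^2\le C(1-b^2)$, so $|b|\le1-\va_m$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

For sharpness we must imitate a hinge by clamped sets. Li \cite{Li} does this with small balls when $n>2m$. We use a variant with sets of codimension $2m-1$, which also works for $n=3,4$.

A function in $H^m_{loc}$ has a trace in $L^2_{loc}$ on every sphere or plane of codimension $2m-1$. The trace depends continuously on the function, and hence also on rigid motions of the sphere or plane. Clamping on such a set thus prescribes the values of the function. The next lemma shows that it does not prescribe the derivatives.

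\begin{lem}\label{lem:thin}
Let $\Sigma$ be a finite union of spheres or closed flat discs of codimension $2m-1$. Let $v$ be of class $C^m$ near $\Sigma$, with $v=0$ on $\Sigma$. Then there are $\chi_\va\in C_0^\infty(\R^n)$, equal to $1$ near $\Sigma$, such that $\chi_\va v\to0$ in $H^m$.
\end{lem}

\begin{proof}
Take $\chi_\va$ supported in the $\va$-neighborhood of $\Sigma$, with $|\nabla^k\chi_\va|\le C\va^{-k}$. This neighborhood has volume $O(\va^{2m-1})$, and $|\nabla^k(\chi_\va v)|\le C\va^{1-k}$ for $k\le m$. So $\|\chi_\va v\|_{H^m}^2=O(\va)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By translation it suffices to bound $U_K(0)$ when $0\notin K$. In case (i), let $w=(1-U_K)/(n-4)$. If $w(0)<0$, the spherical mean of $w$ changes sign, and Proposition \ref{prop:biharmonic} gives $w(0)\ge-\frac14$. Thus $U_K(0)\le\frac n4$. The upper bounds in (ii) and (iii) are Propositions \ref{prop:odd} and \ref{prop:even}.

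The three lower bounds are the values of $\Lambda(m,n)$; in (ii) this follows from the duplication formula. It remains to show that $M(m,n)\ge\Lambda(m,n)$. Let
\[
W(x)=\frac{\Lambda(m,n)}\omega\int_{\Sp}|x-\theta|^{2m-n}\,\ud\theta .
\]
Then $W\in\dot H^m\cap C^{2m-2}$, $W=1$ on $\Sp$, and $W(0)=\Lambda(m,n)$. As $\Delta^mW$ is a multiple of surface measure, $W$ is the unique element of least norm with trace $1$ on $\Sp$.

Let $\Sigma\subset\Sp$ be a great sphere of dimension $n-2m+1$, let $\{O_j\}$ be dense in $O(n)$, and put $K_N=O_1\Sigma\cup\dots\cup O_N\Sigma$. By Lemma \ref{lem:thin}, $W$ is the limit of the functions $W+\chi_\va(1-W)$, which equal $1$ near $K_N$. So the norm of $U_{K_N}$ is at most that of $W$.

Any weak limit of $U_{K_N}$ has trace $1$ on every $O_j\Sigma$. It then has trace $1$ on every rotation of $\Sigma$, and so on $\Sp$ by Fubini's theorem. Therefore it equals $W$. The functions $U_{K_N}$ are polyharmonic in $B_1$, and we conclude that $U_{K_N}(0)\to W(0)$.
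\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Suppose that $G_\Omega(x,y)<0$. The function $w$ of Lemma \ref{lem:kelvin} is negative at $0$ and positive near infinity. So one of its spherical means vanishes, and Proposition \ref{prop:biharmonic} gives $w(0)\ge-\frac14$. This is \eqref{eq:green}.

For sharpness, fix a unit vector $e$. With $w_\star$ as in \eqref{eq:model}, let
\[
G_\star(x)=\frac{|x|^{4-n}\,w_\star(x^*-e)}{2(n-2)\omega},\qquad\Pi=\{x\cdot e=\tfrac12\}.
\]
Then $G_\star$ is $C^2$ away from $0$ and vanishes on the hyperplane $\Pi$. Also
\[
G_\star(e)=-\frac1{8(n-2)\omega},\qquad\Delta^2G_\star=\delta_0+\nu\,\mathcal H^{n-1}|_\Pi,
\]
with a smooth density $\nu$. Since $w_\star(-e)=0$, we have $|\nabla^kG_\star|\le C|x|^{3-n-k}$ for $k\le2$ and large $|x|$. Let $\zeta_R\in C_0^\infty(B_{2R})$ be a standard cutoff, equal to $1$ on $B_R$, with $R$ large. Then
\[
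\big\|\Delta\big((1-\zeta_R)G_\star\big)\big\|_{L^2}\le CR^{1-n/2}.
\]

Choose parallel planes $\Sigma_j\subset\Pi$ of dimension $n-3$ whose union is dense in $\Pi$. For $n=3$ these are points. Let
\[
\Omega_N=B_{2R}\setminus(\Sigma_1\cup\dots\cup\Sigma_N),\qquad
\va_N=\sup\big\{\|\phi\|_{L^2(\Pi)}:\ \phi\in H^2_0(\Omega_N),\ \|\Delta\phi\|_{L^2}\le1\big\}.
\]
For fixed $R$ we have $\va_N\to0$. Indeed, a weak limit of such functions as $N\to\infty$ has zero trace on every $\Sigma_j$, hence on $\Pi$, and the trace map $H^2_0(B_{2R})\to L^2(\Pi)$ is compact.

By Lemma \ref{lem:thin}, $v=\zeta_RG_\star-G_{\Omega_N}(\cdot,0)$ belongs to $H^2_0(\Omega_N)$. For every $\phi$ in this space,
\[
\int\Delta v\,\Delta\phi=\int_\Pi\nu\phi-\int\Delta\big((1-\zeta_R)G_\star\big)\,\Delta\phi .
\]
Take $\phi=v$ and choose $N=N(R)$ large. Then $\|\Delta v\|_{L^2}+\|v\|_{L^2(\Pi)}\le CR^{1-n/2}$. The Sobolev inequality for $\nabla v$ and Poincar\'e's inequality in $B_2$ give $\|v\|_{L^2(B_2)}\le CR^{1-n/2}$. Since $v$ is biharmonic in $B_{1/2}(e)$, it follows that $v(e)\to0$. Thus
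\[
G_{\Omega_{N(R)}}(e,0)\to-\frac1{8(n-2)\omega}\qquad\text{as }R\to\infty .
\]

Finally, $\Omega_N$ is connected, so it is an increasing union of smooth connected domains. The union of their spaces $H^2_0$ is dense in $H^2_0(\Omega_N)$. Hence their Green functions converge to $G_{\Omega_N}$ at $(e,0)$.
\end{proof}

\section{An application to clamped plates}\label{sec:appl}

A nonnegative load can deflect part of a clamped plate in the opposite direction. Theorem \ref{thm:green} gives the exact limit of this effect.

\begin{cor}
Let $3\le n\le7$ and let $\Omega\subset\R^n$ be a bounded open set. Let $u\in H^2_0(\Omega)$ solve $\Delta^2u=f$ with $0\le f\in L^\infty(\Omega)$. Then
\[
u(x)\ge-\frac1{8(n-2)\omega}\int_\Omega|x-y|^{4-n}f(y)\,\ud y\qquad\text{for all }x\in\Omega .
\]
In particular, $u\ge-\|f\|_{L^1}/(32\pi^2)$ when $n=4$. The constants are best possible.
\end{cor}

\begin{proof}
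Insert \eqref{eq:green} into $u(x)=\int_\Omega G_\Omega(x,y)f(y)\,\ud y$. For sharpness, take the domains from the proof of Theorem \ref{thm:green}, put $x=e$, and let $f$ approximate $\delta_0$.
\end{proof}

\end{document}
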